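\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\htt}{\widehat{\mathfrak{t}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\breve{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
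\newcommand{\HHom}{\mathcal{H}\mathrm{om}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\DRep}{\mathcal{D}\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hck}{\mathcal{H}\mathrm{ck}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\ULA}{\mathrm{ULA}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lmod}{\textnormal{-mod}}
\DeclareMathOperator{\Spd}{Spd}

\title{\Large A short proof of the derived geometric Satake equivalence with one leg in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

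\begin{document}
\maketitle

\begin{abstract}
The geometric Satake equivalence of Fargues--Scholze has a derived version with one leg, due to Bando.
It identifies universally locally acyclic complexes on the local Hecke stack over $\Div^1$ with $L$-group-equivariant perfect modules over $\Sym(\hg(-1)[-2])$.
We give a short proof that stays in mixed characteristic and treats all reductive groups at once.
The constant term functor computes the Ext groups between Satake sheaves, and a weight argument recovers the monoidal $\infty$-category, with its Weil action, from these groups.
\end{abstract}

\section{Introduction}
Spherical perverse sheaves on the affine Grassmannian of a reductive group $G$ form a tensor category under convolution.
The geometric Satake equivalence identifies it with the category $\Rep(\hG)$ of finite-dimensional representations of the dual group; see \cite{MV} for power series and \cite{Zhu} for Witt vectors.
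In equal characteristic, Bezrukavnikov--Finkelberg \cite{BF} described the whole equivariant derived category, as the category of $\hG$-equivariant perfect modules over $\Sym(\hg[-2])$.
The action of Frobenius on their equivalence is discussed in \cite[\S 6.7]{BSV}, and a factorizable version is given in \cite{CR}.
Bando \cite{Ban1} carried the equivalence over to Witt vectors by constructing a family of affine Grassmannians that joins the two characteristics.

Let $F$ be a finite extension of $\QQ_p$ with Weil group $W_F$, and let $\ell\neq p$.
Fargues--Scholze \cite[Chapter VI]{FS} proved a geometric Satake equivalence over the space $\Div^1$ of degree one divisors on the Fargues--Fontaine curve, with $\hG\rtimes W_F$ in place of $\hG$.
Its derived version is the main theorem of \cite{Ban2}, and the purpose of this paper is to give a simpler proof of it.

\begin{thm}\label{thm:main}
Let $G$ be a connected reductive group over $F$.
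Put $A=\Sym(\hg(-1)[-2])$, with zero differential, where $\hg$ is the adjoint representation of $\hG\rtimes W_F$ and $(-1)$ is the Tate twist.
Then there is an equivalence of stable monoidal $\infty$-categories
\[
\cD^{\ULA}(\Hck_{G,\Div^1},\Qlb)\simeq A\lmod^{\perf}(\DRep(\hG\rtimes W_F,\Qlb)).
\]
It identifies the Satake functor of Fargues--Scholze with $U\mapsto A\otimes U$, as a monoidal functor on $\Rep(\hG\rtimes W_F)$.
\end{thm}

The argument in \cite{Ban2} compares both sides with modules over the cohomology of the Hecke stack, by means of global sections and the Kostant slice.
It passes to equal characteristic through \cite{Ban1}, uses the results of \cite{BF} there, and treats simply connected groups, tori and general groups in turn.
We use none of these steps, and no result of \cite{BF}, \cite{Ban1} or \cite{Ban2}.
Apart from general sheaf theory, our inputs are the non-derived theory of \cite{FS} and the classical formula for the stalks of intersection complexes.

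We first prove the following statement about ordinary vector spaces.
Here $\cS V$ is the Satake sheaf of $V\in\Rep(\hG)$ on the Hecke stack over a geometric point of $\Div^1$.

\begin{thm}\label{thm:ext}
The groups $\Ext^j(\cS V,\cS V')$ vanish for odd $j$.
There are unique isomorphisms
\[
\Ext^{2n}(\cS V,\cS V')(n)\cong(\Hom(V,V')\otimes\Sym^n\hg)^{\hG}
\]
under which the constant term functor becomes restriction of polynomial functions from $\hg^*$ to $\htt^*$.
They respect composition, convolution and the action of $W_F$.
\end{thm}

The proof is a dimension count.
Both sides have the same dimension, and both map to $\Hom_{\hT}(V,V')\otimes\Sym^n\htt$ compatibly with all the structures.
The right-hand side is generated by one tautological element with $n=1$.
So it is enough to find one class in $\Ext^2$ with the correct constant term, and this class exists because constant terms of such classes are invariant under the Weyl group.

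We then show that Theorem \ref{thm:ext} determines all higher coherences.
Among Frobenius-equivariant sheaves, the objects $\cS V(n)[2n]$ have discrete mapping spaces.
They form an ordinary monoidal category, which Theorem \ref{thm:ext} describes completely, and the derived Satake category is obtained from it by a functorial base change.

Several ideas are taken from earlier work.
The study of these Ext groups goes back to \cite{Gin1} and \cite{ABG}.
Ginzburg--Riche \cite{GR} describe equivariant costalks by their images under hyperbolic localization, reducing to semisimple rank one; see also \cite{Mac}.
This is the closest precedent for Theorem \ref{thm:ext}, whose analogue over $\mathbb C$ is essentially contained in \cite{BF} and \cite{GR}.
The deduction of formality from Frobenius weights is due to Deligne \cite[\S 5.3]{Del} and is used in \cite[\S 6.5]{BF}.
Our categorical form of it is adapted from Rider \cite{Rid} and Ho--Li \cite{HL}; Ginzburg \cite{Gin2} applies the latter to the derived Satake category in equal characteristic.
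From \cite{Ban2} we take the definitions of the two categories, the idea of splitting off inertia by degenerating to the special fibre, and the final passage to $W_F/I_E$-invariants.

\subsubsection*{Plan of paper}
Section \ref{sec:prelim} fixes notation and states what we use from \cite{FS}.
In \S\ref{sec:model} we extend the Hecke stack and its Weil action over $\Spd\cO_{\bE}$.
Theorem \ref{thm:ext} is proved in \S\ref{sec:ext}, and the weight argument is given in \S\ref{sec:formal}.
Theorem \ref{thm:main} is deduced in \S\ref{sec:main}.

\section{Notation and Preliminaries}\label{sec:prelim}
\subsection{Fundamental notation}
Let $C$ be the completion of $\overline F$, and $k$ its residue field.
Fix a maximal torus $T\subset G$, with absolute Weyl group $W$.
Let $E/F$ be a finite Galois extension such that $G$ splits over $\bE$.
Put
\[
\Gamma=W_F/I_E,\qquad \cO=\cO_{\bE},\qquad \Lambda=\Qlb.
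\]
Let $\sigma$ be a generator of $W_E/I_E$.
It is central in $\Gamma$, since $\Gamma$ embeds in $\Gal(E/F)\times\ZZ$ and $\sigma$ lies in the second factor.
We write $\chi$ or $\Lambda(1)$ for the cyclotomic character of $\Gamma$, and put $K\{n\}=K\otimes\Lambda(n)[2n]$.

We write $\Vect$ for the derived $\infty$-category of $\Lambda$, and $\Vect^{\perf}$ for its compact objects.
A linear monoidal category is an algebra over $\Vect^{\perf}$ (or over $\Vect$, if it is presentable).
Homotopy invariants are denoted by $\cC^\Gamma$, and we abbreviate $\cC^{\langle\sigma\rangle}$ to $\cC^\sigma$.

Categories of sheaves with coefficients in $\Lambda$ are formed as in \cite{Ban2}.
For the ring of integers $\Lambda_0$ of a finite extension of $\QQ_\ell$, one takes the limit of the categories with coefficients in $\Lambda_0/\ell^m$.
One then inverts $\ell$ and takes the colimit over $\Lambda_0$.
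We write $\cD_{\lc}(S)$ for the category so obtained from locally constant complexes on $S$ with perfect fibres.

\subsection{Dual group and categories of representations}
An element $\gamma\in\Gamma$ acts on $\hG$ by the pinned action composed with conjugation by $\rho(\chi(\gamma))\in\hT/Z(\hG)$, where $2\rho$ is the sum of the positive coroots of $\hG$.
This is the action in Theorem \ref{thm:main}.
It preserves $\hT$, and on $\htt=\mathbb X^*(T_{\overline F})\otimes\Lambda$ it is the action through the based root datum.

For a finite coefficient ring, consider complexes of smooth $I_E$-modules whose underlying complex is perfect.
Resolving by permutation modules shows that they form the bounded derived category of representations on finite projective modules.
Let $\cL=\DRep^{\perf}(I_E)$ be the resulting category with coefficients in $\Lambda$.
The \'etale site of $\Spd\bE$ is that of the field $\bE$, so $\cL=\cD_{\lc}(\Spd\bE)$, compatibly with $\Gamma$ \cite[\S\S 14--15]{Sch}.
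The standard $t$-structure on $\cL$ is bounded, and its heart is the category $\Rep(I_E)$ of continuous finite-dimensional representations.
Morphisms are computed by continuous cohomology of $I_E$, which is finite-dimensional and vanishes in degrees $\geq2$.

Put $\DRep(\hG)=\Ind\,\cD^b(\Rep(\hG))$ and
\begin{align*}
\DRep(\hG\times I_E)&=\DRep(\hG)\otimes_{\Vect}\Ind\,\cL,\\
\DRep(\hG\rtimes W_F)&=\DRep(\hG\times I_E)^\Gamma.
\end{align*}
An $A$-module in one of these categories is called perfect if its underlying dg module is perfect.
The monoidal structure on $A$-modules is $\otimes_A$.

\begin{lemm}\label{lemm:compact}
An $A$-module in $\DRep(\hG\times I_E)$ is perfect if and only if it is compact.
\end{lemm}
\begin{proof}
The modules $A\otimes U$ with $U\in\Rep(\hG\times I_E)$ are compact generators, so compact modules are perfect.

For such $U$ and any $M\in\DRep(\hG\times I_E)$ there is an exact sequence
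\[
0\to\Ext^1(U,H^{i-1}M)\to\Hom(U[-i],M)\to\Hom(U,H^iM)\to0.
\]
For compact $M$ this holds because $\Ext^{\geq2}$ vanishes between representations, and the general case follows by filtered colimits.
Hence $H^*M=0$ implies $M=0$, and every finite-dimensional graded subrepresentation $U\subset H^*M$ is realized by a map $U\to M$.

Let $M$ be a perfect $A$-module.
Then $H^*M$ is a finitely generated graded module over the polynomial ring $H^*A$, of some finite projective dimension $d$.
If $d>0$, choose $U$ generating $H^*M$.
The cohomology of the fibre of $A\otimes U\to M$ has projective dimension $d-1$.
If $d=0$, then $H^*M$ is free; take for $U$ its part of lowest degree.
The cohomology of the cone of $A\otimes U\to M$ is free of smaller rank.
By induction $M$ is compact.
\end{proof}

\subsection{Hecke stacks and ULA sheaves}\label{ssc:hecke}
For $S\to\Spd\bE$, let $\Gr_S=LG/L^+G$ and $\Hck_S=[L^+G\backslash\Gr_S]$ be the affine Grassmannian and the local Hecke stack of \cite[\S VI.1]{FS}.
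Given a split reductive model of $G$ over $\cO_E$, they are defined for every $S\to\Spd\cO$.
Let $\cD_S=\cD^{\ULA}(\Hck_S,\Lambda)$ be the category of complexes with bounded support whose pullback to $\Gr_S$ is universally locally acyclic over $S$.
We write $\cD_{\bE}$ for $\cD_{\Spd\bE}$, and similarly $\cD_C$, $\cD_{\cO}$, $\cD_k$.

Convolution $\star$ makes $\cD_S$ an algebra over $\cD_{\lc}(S)$, functorially in $S$.
It is composition of kernels in the six-functor formalism; see \cite[\S VI.8]{FS} and \cite{HM}.
Since $\Div^1=[\Spd\bE/\Gamma]$, the group $\Gamma$ acts on the $\cL$-algebra $\cD_{\bE}$, and by definition
\[
\cD^{\ULA}(\Hck_{G,\Div^1},\Lambda)=(\cD_{\bE})^\Gamma.
\]

For a dominant cocharacter $\mu$, let $j_\mu$ be the inclusion of the corresponding Schubert cell of $\Hck_S$, and put $d_\mu=\langle2\rho,\mu\rangle$.
The cell is the classifying stack of a connected group over $S$.
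We use the following results of \cite{FS}.
\begin{itemize}
\item[(H1)] A complex with bounded support is ULA if and only if, for every $\mu$, its pullback along the section $[\mu]\colon S\to\Hck_S$ is locally constant with perfect fibres (VI.6.5).
\item[(H2)] If $K,K'$ are ULA, then $R\HHom(K,K')$ is ULA and commutes with base change in $S$ (VI.6.6).
\item[(H3)] The sheaf $\IC_\mu={}^pj_{\mu!}\Lambda[d_\mu]$ is ULA, commutes with base change in $S$, and is the intermediate extension (VI.7.5).
\end{itemize}

\begin{lemm}\label{lemm:generate}
The category $\cD_{\bE}$ is idempotent complete.
It is generated under cones by the objects $\IC_\mu\otimes L$ with $L\in\cL$.
\end{lemm}
\begin{proof}
First consider one cell, and regard complexes with coefficients in $\Lambda_0$ as complexes of v-sheaves \cite[\S 26]{Sch}.
The cell is covered by $\Spd C$.
By (H1), a complex on it is ULA exactly when its pullback to $\Spd C$ comes from a perfect $\Lambda_0$-complex.
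This condition is stable under truncation, as $\Lambda_0$ is regular.
Moreover, a connected group acts trivially on a local system.
So the ULA complexes on the cell carry a bounded $t$-structure whose heart consists of pullbacks from $\Spd\bE$.
In particular they form an idempotent complete category \cite{LC}.

Now take a finite closed union of cells, an open cell $j=j_\mu$ in it, and the complement $i$.
By (H1), the triangle $j_!j^*K\to K\to i_*i^*K$ gives a semiorthogonal decomposition of the ULA complexes on this union.
Idempotent completeness follows by induction on the number of cells.
So does generation, because the cone of $j_!L[d_\mu]\to\IC_\mu\otimes L$ is supported on smaller cells.
\end{proof}

It follows that we may enlarge $E$.
Indeed, for $E'\supset E$ the map $u\colon\Spd\bE'\to\Spd\bE$ is a torsor under a finite group $\Delta$.
We have $(u_*u^*K)^\Delta=K$, and any $K'\in(\cD_{\bE'})^\Delta$ is a summand of $u^*u_*K'$.
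Thus $\cD_{\bE}=(\cD_{\bE'})^\Delta$ by idempotent completeness.
The same argument applies to $\DRep(\hG\times I_E)$.
So neither side of Theorem \ref{thm:main} depends on $E$.
From now on we assume that $E$ splits $T$, and we fix a Borel subgroup $B\supset T_E$ of $G_E$.

\subsection{The geometric Satake equivalence}\label{ssc:satake}
The pinned action of $\sigma$ is now trivial.
Choose a square root of $\chi(\sigma)$.
Since $2\rho$ is $\Gamma$-invariant, the element
\[
z=(2\rho)(\chi(\sigma)^{-1/2})\cdot\sigma
\]
is central in $\hG\rtimes\Gamma$.

By \cite[Theorem VI.11.1]{FS}, the Satake category of $G_E$ is $\Rep(\hG\rtimes W_E)$.
This equivalence is monoidal and $\Rep(W_E)$-linear, and it identifies total cohomology on $\Gr_C$ with the forgetful functor.
It is $\Gal(E/F)$-equivariant, and the equivalence for $G$ is obtained from it by descent.
Extend $V\in\Rep(\hG)$ to $\hG\rtimes W_E$ by letting $I_E$ and $z$ act trivially, and pull the corresponding sheaf back to $\Spd\bE$.
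In this way the theorem takes the following form.
\begin{itemize}
\item[(S1)] There is a $\Gamma$-equivariant monoidal equivalence $\cS$ from $\Rep(\hG)$ to the full subcategory of $\cD_{\bE}$ of finite sums of the $\IC_\mu$.
It sends the irreducible representation $V_\mu$ to $\IC_\mu$, and there is an equivariant isomorphism of functors $H^*(\Gr_C,\cS V)\cong V$.
\item[(S2)] Let $\cS_{\bE}\colon\Rep(\hG\times I_E)\to\cD_{\bE}$ be its $\Rep(I_E)$-linear extension, $V\boxtimes L\mapsto\cS V\otimes L$.
The Satake functor over $\Div^1$ is $(\cS_{\bE})^\Gamma$.
\end{itemize}

Let $P\supset B$ be a parabolic subgroup with Levi factor $M\supset T_E$.
The constant term $\CT^G_M$ is $*$-pullback to $\Gr_P$ followed by $!$-pushforward to $\Gr_M$, with the usual shift on each component.
It takes values in $L^+M$-equivariant complexes, preserves ULA objects, commutes with base change, and is transitive in $M$.
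By \cite[VI.7.10, VI.7.13, VI.9.6 and \S VI.11]{FS} we have:
\begin{itemize}
\item[(S3)] Over $\Spd C$, the functor $\CT^G_M$ corresponds to restriction from $\hG$ to $\hM$, compatibly with transitivity.
For $M=T$, this comes from the isomorphism of $H^*(\Gr_C,\cS V)$ with the cohomology of $\CT^G_T(\cS V)$ given by the stratification into semi-infinite orbits.
The latter isomorphism is monoidal for the structure defined by fusion, which we recall in the proof of Lemma \ref{lemm:monoidal}.
\end{itemize}

\section{Hecke stack over $\Spd\cO_{\bE}$}\label{sec:model}
The next lemma is a standard fixed point argument; compare \cite[\S 2]{Lar}.

\begin{lemm}\label{lemm:model}
After enlarging $E$, the pair $(G_E,T_E)$ has a split reductive model over $\cO_E$ that is stable under $\Gal(E/F)$.
\end{lemm}
\begin{proof}
By the isomorphism theorem for split reductive group schemes, any two models are related by an isomorphism that is the identity on the torus.
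The automorphisms that are the identity on the torus form the group scheme $T_{\ad}=T/Z(G)$.
So the models form a torsor under
\[
T_{\ad}(E)/T_{\ad}(\cO_E)=\mathbb X_*(T_{\ad,E})\otimes v(E^\times),
\]
on which $\Gal(E/F)$ acts by affine maps.
The barycentre of an orbit is a fixed point.
It is a model over any larger Galois extension whose value group contains $[E:F]^{-1}v(E^\times)$.
\end{proof}

Fix such a model, and denote it again by $G\supset B\supset T$.
An element of $\Gamma$ acts on $\Hck_{\bE}$ by the Galois action, composed with the power of the absolute Frobenius that makes it $k$-linear \cite[\S IV.7]{FS}.
Both extend to $\Hck_{\cO}$.
Thus $\cD_{\cO}$ is a linear monoidal category with a $\Gamma$-action, and the restriction $\cD_{\cO}\to\cD_{\bE}$ is equivariant and monoidal.
The following lemma is a variant of \cite[VI.6.7]{FS}, and holds for every split reductive group over $\cO_E$.

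\begin{lemm}\label{lemm:basechange}
Let $S$ be $\Spd\bE$, $\Spd C$ or $\Spd k$.
For $K,K'\in\cD_{\cO}$ and $L,L'\in\cD_{\lc}(S)$, the map
\[
R\Hom(K,K')\otimes R\Hom(L,L')\to R\Hom(K_S\otimes L,K'_S\otimes L')
\]
is an isomorphism.
In particular, $\cD_{\cO}\to\cD_C$ and $\cD_{\cO}\to\cD_k$ are fully faithful.
\end{lemm}
\begin{proof}
As $L$ is dualizable, we may assume that it is the unit.
Represent all objects with coefficients in some $\Lambda_0$.
The complex $R\Gamma(S,L')$ is perfect, so both sides are derived complete.
We may therefore take coefficients in the residue field $\kappa$ of $\Lambda_0$.

We first claim that $\cD_{\lc}(\Spd\cO,\kappa)$ is the category of perfect $\kappa$-complexes.
The argument is that of \cite[V.4.2]{FS}.
Let $j$ be the inclusion of $\Spd\bE$, and $N\in\cD_{\lc}(\Spd\cO,\kappa)$.
By smooth base change, $R\Gamma(\Spd\cO,j_!j^*N)$ can be computed after multiplying by $\Spd k(\!(t)\!)$.
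It then becomes the relative cohomology of $\Spd\bE\times\Spd k(\!(t)\!)$, with compact support towards just one of its two ends, and with coefficients pulled back from the first factor.
Such cohomology vanishes by \cite[Theorem IV.5.3]{FS}.
Hence $R\Gamma(\Spd\cO,N)$ is the fibre of $N$ at $\Spd k$.
In particular $R\Gamma(\Spd\cO,\kappa)=\kappa$, and $\Spd\cO$ is connected.
The cone of $R\Gamma(\Spd\cO,N)\otimes\kappa\to N$ is locally constant and vanishes at $\Spd k$, so it is zero.
This proves the claim.

Now put $N=R\HHom(K,K')$.
By (H2) it is ULA and commutes with base change.
It is supported on a finite union $Y$ of Schubert varieties, on which $L^+G$ acts through a quotient $H$ by a congruence subgroup.
Replacing $L^+G$ by $H$ does not change the category of sheaves \cite[VI.4.1]{FS}.
Let $N_m$ be the direct image to $\Spd\cO$ of the pullback of $N$ to $H^m\times Y$, the $m$-th term of the \v{C}ech nerve of $Y\to[H\backslash Y]$.

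Then $N_m$ lies in $\cD_{\lc}(\Spd\cO,\kappa)$ and commutes with base change.
For $m=0$ this holds because $Y$ is proper and $N$ is ULA \cite[\S IV.2]{FS}.
In general $N_m=N_0\otimes Rp_*\kappa$, where $p\colon H^m\to\Spd\cO$.
The group $H$ is smooth, and the Bruhat decomposition stratifies it by iterated fibrations in affine lines and punctured affine lines.
So $Rp_!\kappa$ has the two properties, and by Poincar\'e duality so does $Rp_*\kappa$.

By the claim, $N_m$ is constant and
\[
R\Gamma(\Spd\cO,N_m)\otimes R\Gamma(S,L')\to R\Gamma(S,N_m|_S\otimes L')
\]
is an isomorphism.
The map in the lemma is the totalization of these maps.
\end{proof}

Perverse sheaves have no negative Ext groups, and $H^0(I_E,\Lambda)=\Lambda$.
By the lemma, the mapping spaces between the $\IC_\mu$ are therefore the same in $\cD_{\cO}$ as in $\cD_{\bE}$.
Their finite sums in $\cD_{\cO}$ are stable under $\star$ and $\Gamma$, as this can be checked in $\cD_C$.
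So (S1) lifts uniquely to an equivariant monoidal functor
\begin{equation}\label{eqn:S}
\cS\colon\Rep(\hG)\to\cD_{\cO}.
\end{equation}
The lemma for $M$ shows that the isomorphisms in (S3) also extend over $\Spd\cO$.

\section{Ext groups between Satake sheaves}\label{sec:ext}
For $V,V'\in\Rep(\hG)$ and $n\in\ZZ$, put
\begin{align*}
\cE^n(V,V')&=\Hom_{\cD_{\cO}}(\cS V,\cS V'\{n\}),\\
\Pol^n(V,V')&=(\Hom(V,V')\otimes\Sym^n\hg)^{\hG}.
\end{align*}
These are the morphisms of two ordinary graded monoidal categories with $\Gamma$-action.
Here $\gamma V$ is the space $V$ with the action of $\hG$ twisted by $\gamma^{-1}$, and $\gamma$ maps $\Pol^n(V,V')$ to $\Pol^n(\gamma V,\gamma V')$ through its action on $\hg$.

By Lemma \ref{lemm:basechange}, we may compute $\cE^n$ and constant terms over $\Spd C$ or over $\Spd k$.
Over $\Spd k$ we may use the Witt vector affine Grassmannian of \cite{Zhu,BS}.
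Indeed, the functor from sheaves on a perfect scheme to sheaves on its v-sheaf is fully faithful and commutes with $*$-pullback and $!$-pushforward \cite[27.1, 27.2, 27.4]{Sch}.
The same holds for quotient stacks by descent, and the intersection complexes correspond \cite[\S VI.7]{FS}.
We write $i$ for the inclusion of the base point, so that
\[
\Ext^*(\one,K)=H^*_G(i^!K).
\]

\subsection{Dimensions}
\begin{lemm}\label{lemm:dim}
The odd Ext groups between $\cS V$ and $\cS V'$ in $\cD_{\cO}$ vanish, and $\dim\cE^n(V,V')=\dim\Pol^n(V,V')$ for all $n$.
\end{lemm}
\begin{proof}
Since $\cS$ is monoidal, duality reduces us to $V=\one$ and $V'=V_\mu$.
Let $m_\mu(t)$ be Lusztig's $q$-analogue of the multiplicity of the weight $0$ in $V_\mu$.
The complex $i^!\IC_\mu$ is dual to the stalk $i^*\IC_\mu$.
It has only even cohomology, and
\begin{equation}\label{eqn:stalk}
\sum_n\dim H^{2n}(i^!\IC_\mu)\,t^n=m_\mu(t).
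\end{equation}
This is the formula of Lusztig and Kato \cite{Lus,Kat} for the relevant affine Kazhdan--Lusztig polynomial.
That these polynomials compute stalks for Witt vectors too is seen by the usual argument \cite{Spr}, as in \cite[\S\S 1.4, 2.1, 2.4]{Zhu}.
Namely, the Demazure resolutions are iterated perfect $\mathbb P^1$-bundles.
The direct images of their constant sheaves thus have even stalks, recorded by products of simple Kazhdan--Lusztig elements.
By the decomposition theorem and induction, the stalks of an intersection complex define a self-dual element of the Hecke algebra, and it satisfies the degree bounds that characterize the Kazhdan--Lusztig basis.

By parity, the spectral sequence $H^*(BG)\otimes H^*(i^!\IC_\mu)\Rightarrow H^*_G(i^!\IC_\mu)$ degenerates.
Also $H^*(BG)=(\Sym\,\htt)^W=(\Sym\,\hg)^{\hG}$, with degrees doubled.
On the other side, $(V_\mu\otimes\Sym\,\hg)^{\hG}$ is free over $(\Sym\,\hg)^{\hG}$ by Kostant \cite{Kos}, and the degrees of a basis have generating function $m_\mu(t)$ by Hesselink \cite{Hes}.
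Comparing with (\ref{eqn:stalk}) gives the lemma.
\end{proof}

\subsection{Constant terms, convolution and Weil action}
The Hecke stack of $T$ is a disjoint union of copies of $BL^+T$, indexed by the weights of $\hT$.
Over $\Spd C$ or $\Spd k$, first Chern classes identify $H^{2n}(BL^+T,\Lambda(n))$ with $\Sym^n\htt$.
By (S3), the functor $\CT^G_T$ therefore gives the left-hand map in
\[
\cE^n(V,V')\xrightarrow{\ c\ }\Hom_{\hT}(V,V')\otimes\Sym^n\htt\xleftarrow{\ r\ }\Pol^n(V,V').
\]
The map $r$ is restriction of polynomial functions from $\hg^*$ to $\htt^*=(\hg^*)^{\hT}$.
It respects composition, tensor products and $\Gamma$.
It is injective because $\hG\cdot\htt^*$ is dense in $\hg^*$.
The map $c$ respects composition, and $c(\cS a)=a$ for a morphism $a$ of $\Rep(\hG)$.

\begin{lemm}\label{lemm:monoidal}
For $f_1\in\cE^{n_1}(V_1,V_1')$ and $f_2\in\cE^{n_2}(V_2,V_2')$, we have
$c(f_1\star f_2)=c(f_1)\otimes c(f_2)$.
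\end{lemm}
\begin{proof}
We use the Hecke stack of $G_E$ with two legs.
Let $X$ be the open subspace of $\Spd\bE\times_k\Spd\bE$ obtained by removing the translates of the diagonal by nonzero powers of $\sigma$.
Let $X^\circ\subset X$ be the complement of the diagonal.
For $K_1,K_2\in\cD_{\bE}$, the direct image from the convolution Hecke stack defines a complex $K_1*K_2$ over $X$ \cite[proof of VI.9.4]{FS}.
Functorially in $K_1$ and $K_2$, it restricts to $K_1\star K_2$ on the diagonal and to $K_1\boxtimes K_2$ on $X^\circ$.

Let $T^\flat$ be the split torus $(R,R^+)\mapsto\mathbb X_*(T_E)\otimes R^\times$.
Over $X$ it maps to $L^+T$ by the Teichm\"uller lift \cite[\S VI.3]{FS}.
Let $\Phi$ denote $\CT^G_T$, regarded as $T^\flat$-equivariant, followed by the direct image to the classifying stack $[X/T^\flat]$.
We use the same notation with one leg.
The functor $\Phi$ commutes with base change.
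Over $X^\circ$ we have the K\"unneth isomorphism
\begin{equation}\label{eqn:kunneth}
\Phi(K_1*K_2)\cong\Phi(K_1)\boxtimes\Phi(K_2),
\end{equation}
with $T^\flat$ acting diagonally on the right.
It is natural for all morphisms in $\cD_{\bE}$.

For $K_1=\cS V_1$ and $K_2=\cS V_2$, both sides are local systems on $X$, on which the connected group $T^\flat$ acts trivially.
Restriction of local systems from $X$ to $X^\circ$ is fully faithful \cite[VI.9.3]{FS}.
So (\ref{eqn:kunneth}) extends to an isomorphism $\Phi(\cS V_1*\cS V_2)\cong V_1\otimes V_2$ on $X$.
Its restriction to the diagonal is, by definition, the monoidal structure in (S3) \cite[VI.9.4, VI.9.6]{FS}.

Put $n=n_1+n_2$.
We can now view $\Phi(f_1*f_2)$ as a morphism $V_1\otimes V_2\to V_1'\otimes V_2'\{n\}$ on $[X/T^\flat]$.
The $2n$-th direct image of $\Lambda(n)$ along $[X/T^\flat]\to X$ is the constant sheaf $\Sym^n\htt$, again by Chern classes.
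So this morphism defines a section over $X$ of the constant sheaf
\[
\Hom(V_1\otimes V_2,V_1'\otimes V_2')\otimes\Sym^n\htt.
\]
On the diagonal its value is $c(f_1\star f_2)$.
On $X^\circ$ its value is $c(f_1)\otimes c(f_2)$, by the naturality of (\ref{eqn:kunneth}).
A section is determined by its restriction to $X^\circ$, so the two values agree.
\end{proof}

\begin{lemm}\label{lemm:weil}
The map $c$ is $\Gamma$-equivariant.
\end{lemm}
\begin{proof}
Work over $\Spd C$, and let $\gamma\in W_F$.
Choose $g\in N_G(T)(E)$ such that $\gamma'=\mathrm{Ad}(g)\circ\gamma$ preserves $B$.
The automorphism $\mathrm{Ad}(g)$ acts on $\Gr_C$ as translation by $g\in L^+G$, so on $\Hck_C$ it is isomorphic to the identity.
The resulting automorphism of the fibre functor $H^*(\Gr_C,-)$ is the action of $g$, which is trivial because $L^+G$ is connected.
By (S1), $\gamma$ and $\gamma'$ therefore induce the same map $\cE^n(V,V')\to\cE^n(\gamma V,\gamma V')$.

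Since $\gamma'$ preserves $B$ and $T$, it commutes with $\CT^G_T$ and with the isomorphism in (S3), by transport of structure.
It acts on the characters of $T$ through the based root datum.
Finally, Chern classes in $H^2(BL^+T,\Lambda(1))$ are equivariant: they come from the Kummer sequences of $L^+\mathbb G_m$, whose kernels are the Galois modules $\mu_{\ell^m}(\overline F)$.
\end{proof}

\subsection{The tautological class}
\begin{lemm}\label{lemm:inj}
The map $c$ is injective on $\cE^n(\one,V)$.
\end{lemm}
\begin{proof}
Work over $k$, and put $K=\cS V$.
Let $S_0$ be the semi-infinite orbit through the base point.
Then $c(f)$ is the $T$-equivariant map induced by $f$ on $R\Gamma_c(S_0,-)$.
Suppose that $c(f)=0$.
Composing with the restriction $R\Gamma_c(S_0,K)\to i^*K$, we see that $f$ is killed by
\[
H^*_G(i^!K)\to H^*_T(i^!K)\to H^*_T(i^*K).
\]
Since $i^!K$ has only even cohomology, the spectral sequences for $G$ and $T$ degenerate.
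So the first map is injective, and the middle term is free over $H^*(BT)$.
The base point is an isolated fixed point of $T$.
By the localization theorem (\cite[\S 6]{GKM}, \cite[\S A.1]{Zhuintro}), the second map becomes an isomorphism over the fraction field of $H^*(BT)$.
Hence it is injective too, and $f=0$.
\end{proof}

\begin{lemm}\label{lemm:weyl}
For $f\in\cE^1(\one,V)$, the element $c(f)\in V^{\hT}\otimes\htt$ is $W$-invariant.
\end{lemm}
\begin{proof}
Work over $k$.
It is enough to consider the reflection $s$ in a simple root $\alpha$.
Applying $\CT^G_M$ for the corresponding Levi subgroup and using (S3), we may assume that $G$ has semisimple rank one.
We may also assume that $V$ is irreducible and $f\neq0$.
By Lemma \ref{lemm:dim}, $V$ occurs in $\hg^*$, so it is either trivial or the three-dimensional adjoint representation.

If $V$ is trivial, then $c$ is the restriction $H^2(BG)\to H^2(BT)$, whose image is $s$-invariant.

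Otherwise $s$ acts on the line $V^{\hT}$ by $-1$.
The torus $T$ acts on the affine Grassmannian through $T_{\ad}$, and the intersection complex $K=\cS V$ is $T_{\ad}$-equivariant.
Since $i^!K$ lies in degrees $\geq2$, we have
\[
H^2_{T_{\ad}}(i^!K)=H^2_T(i^!K)=H^2(i^!K).
\]
So $f$, as a $T$-equivariant morphism, comes from a $T_{\ad}$-equivariant one.
Therefore $c(f)$ lies in $V^{\hT}\otimes H^2(BT_{\ad},\Lambda(1))=V^{\hT}\otimes\Lambda\alpha$, and $s$ acts by $-1$ on both factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The odd groups vanish by Lemma \ref{lemm:dim}.
By Lemmas \ref{lemm:inj} and \ref{lemm:weyl}, the map $c$ embeds $\cE^1(\one,\hg^*)$ into $(\htt^*\otimes\htt)^W=\End_W(\htt)$.
By Lemma \ref{lemm:dim}, the source has the dimension of $\End_{\hG}(\hg)$.
Both endomorphism algebras have dimension $d^2+e$, where $d$ is the dimension of the centre of $\hg$ and $e$ is the number of its simple factors.
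Hence there is a class
\[
\tau\in\cE^1(\one,\hg^*)\quad\text{with}\quad c(\tau)=\id_{\htt}=r(\id_{\hg}).
\]

Let $a\in\Pol^n(V,V')$.
Symmetrization lifts $a$ to a $\hG$-equivariant map $\tilde a\colon V\otimes(\hg^*)^{\otimes n}\to V'$.
By Lemma \ref{lemm:monoidal},
\[
c\bigl(\cS\tilde a\circ(\id_{\cS V}\star\tau^{\star n})\bigr)=\tilde a\circ(\id_V\otimes c(\tau)^{\otimes n})=r(a).
\]
Thus the image of $c$ contains the image of $r$.
As $r$ is injective and the two sources have the same finite dimension, $c$ is injective and the images coincide.
So $r^{-1}\circ c\colon\cE^n(V,V')\to\Pol^n(V,V')$ is the required isomorphism.
It respects composition, convolution and $\Gamma$, because $r$ does and, by Lemmas \ref{lemm:monoidal} and \ref{lemm:weil}, so does $c$.
\end{proof}

\section{Formality and Weil action}\label{sec:formal}
By Theorem \ref{thm:ext}, the following proposition applies to the functor (\ref{eqn:S}).

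\begin{prop}\label{prop:formal}
Let $\cC$ be a small stable linear monoidal $\infty$-category with a $\Gamma$-action, and let $s\colon\Rep(\hG)\to\cC$ be an equivariant linear monoidal functor.
Suppose that $\Ext^j(sV,sV')=0$ for odd $j$, and that we are given isomorphisms
\[
\Pol^n(V,V')\cong\Hom(sV,sV'\{n\})\qquad(n\in\ZZ)
\]
which respect composition, tensor products and $\Gamma$, and which are induced by $s$ for $n=0$.
Then there is a fully faithful, colimit-preserving, equivariant linear monoidal functor
\[
A\lmod(\DRep(\hG))\to\Ind\,\cC
\]
whose composite with $V\mapsto A\otimes V$ is isomorphic to $s$ as an equivariant monoidal functor.
\end{prop}
\begin{proof}
\emph{Step 1: pure objects form an ordinary category.}
As $\sigma$ is central, $\Gamma$ acts on $\cC^\sigma$, and the forgetful functor $\cC^\sigma\to\cC$ is equivariant.
Letting $z$ act trivially identifies $\Rep(\hG)$ with a $\Gamma$-stable full monoidal subcategory of $\Rep(\hG)^\sigma=\Rep(\hG\rtimes\langle\sigma\rangle)$.
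Hence $s$ lifts to an equivariant monoidal functor with values in $\cC^\sigma$.
Let
\[
\cT\subset(\Vect^{\perf})^\sigma,\qquad\cP\subset\cC^\sigma
\]
be the full subcategories of finite sums of the objects $\Lambda\{n\}$ and $sV\{n\}$, respectively.
They are stable under tensor products and under $\Gamma$.
So $\cT$ is symmetric monoidal, and $\cP$ is a $\Gamma$-equivariant $\cT$-algebra.

The mapping complex from $sV$ to $sV'\{n\}$ in $\cC^\sigma$ is the fibre of $\sigma-1$ on $R\Hom_{\cC}(sV,sV'\{n\})$.
The latter complex has no odd cohomology, and
\[
H^{2j}R\Hom_{\cC}(sV,sV'\{n\})=\Pol^{n+j}(V,V')(-j).
\]
On $\Pol^{n+j}(V,V')$, which consists of $\hG$-invariants, $\sigma$ acts as $z$ does, that is, trivially.
So $\sigma$ acts on $H^{2j}$ by $\chi(\sigma)^{-j}$, and this scalar is $1$ only for $j=0$.
The fibre thus has cohomology in degrees $0$ and $1$ only.
Positive degrees do not contribute to the mapping space, which is therefore the discrete set $\Pol^n(V,V')$.
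Hence $\cP$ is an ordinary category.
In the same way, $\cT$ is the ordinary category of finite-dimensional graded vector spaces.

\emph{Step 2: the equivariant $\cT$-algebra $\cP$ does not depend on $(\cC,s)$.}
Let $\cR=\Rep(\hG)\otimes\cT$ be the category of graded representations.
The functor $s$ induces an essentially surjective map $\cR\to\cP$ of equivariant $\cT$-algebras.
Replace $\cP$ by the equivalent category whose objects are those of $\cR$.
Then all its constraints (associativity, unit, $\cT$-linearity, and those of the $\Gamma$-action) are the images of the constraints of $\cR$.
Since $\cP$ is an ordinary category, the only other data are its sets of morphisms, with their composition, tensor product and $\Gamma$-action.
By hypothesis these are those of $\Pol$.
This determines $\cP$, together with the map $\cR\to\cP$.

\emph{Step 3: $\cP$ determines the subcategory generated by $s$.}
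For a small additive category $\mathcal B$, let $\widetilde{\mathcal B}$ be the category of additive functors from $\mathcal B^{\mathrm{op}}$ to spectra.
It is the free presentable stable $\infty$-category on the additive category $\mathcal B$, and the construction is symmetric monoidal \cite[\S\S 4.8.1--4.8.2]{Lur}.
The objects of $\mathcal B$ are compact generators of $\widetilde{\mathcal B}$, and the mapping complexes between them are the groups $\Hom_{\mathcal B}$ in degree $0$.
For example, $\widetilde{\cT}$ is the category of graded complexes.

The forgetful functors form an equivariant map from the pair $(\cT,\cP)$ to the pair $(\Vect,\Ind\,\cC)$.
By the universal property they induce a colimit-preserving, equivariant linear monoidal functor
\begin{equation}\label{eqn:degrade}
\widetilde{\cP}\otimes_{\widetilde{\cT}}\Vect\to\Ind\,\cC.
\end{equation}
We claim that it is fully faithful.
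For $K\in\cP$, the functor $-\otimes K\colon\widetilde{\cT}\to\widetilde{\cP}$ has a right adjoint, whose value at $K'\in\cP$ is
\[
\bigoplus_n\Hom_{\cP}(K,K'\{n\})\otimes\Lambda\{-n\}.
\]
This right adjoint preserves colimits because $K$ is compact.
It is $\widetilde{\cT}$-linear because $\widetilde{\cT}$ is generated by invertible objects.
So the adjunction persists after base change to $\Vect$.
It follows that the objects of $\cP$ give compact generators of the source of (\ref{eqn:degrade}), and that the mapping complex there from $sV$ to $sV'$ is
\[
\bigoplus_n\Pol^n(V,V')(-n)[-2n].
\]
By hypothesis it maps isomorphically to $R\Hom_{\cC}(sV,sV')$.
Since (\ref{eqn:degrade}) sends these generators to compact objects, the claim follows.

\emph{Step 4: conclusion.}
Let $\cC'$ be the category of compact objects of $A\lmod(\DRep(\hG))$, and put $s'V=A\otimes V$.
This pair satisfies the hypotheses of the proposition, since $R\Hom(s'V,s'V')=(\Hom(V,V')\otimes A)^{\hG}$.
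For it, (\ref{eqn:degrade}) is an equivalence, because free modules generate.
By Step 2, the sources of (\ref{eqn:degrade}) for $(\cC',s')$ and $(\cC,s)$ are identified, compatibly with the functors from $\Rep(\hG)\subset\cR$.
Composing gives the required functor.
\end{proof}

\begin{rmk}
In \cite{Ban2} the role of this proposition is played by the assertion that $R\Gamma$ embeds the derived Satake category fully faithfully into dg modules over $H^*(\Hck_C)$.
Read literally, that assertion appears to need a correction.
For $G=\mathrm{SL}_2$ the ring is $\Lambda[x,y]$ with $\deg x=4$ and $\deg y=2$, and the unit object is sent to $\Lambda[x,y]/(y)$.
This dg module has a nonzero self-extension of degree $-1$, whereas the unit object has none.
The proof given here does not involve this functor.
\end{rmk}

\section{Derived Satake equivalence over $\Spd\bE$ and $\Div^1$}\label{sec:main}
\begin{thm}\label{thm:breve}
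There is a $\Gamma$-equivariant monoidal equivalence
\[
A\lmod^{\perf}(\DRep(\hG\times I_E))\simeq\cD_{\bE}.
\]
Its composite with $U\mapsto A\otimes U$ is isomorphic to $\cS_{\bE}$, as an equivariant monoidal functor on $\Rep(\hG\times I_E)$.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:formal} to (\ref{eqn:S}) and tensor with $\Ind\,\cL$.
As $\cD_{\bE}$ is an $\cL$-algebra, we obtain equivariant monoidal functors
\begin{align*}
A\lmod(\DRep(\hG\times I_E))&=A\lmod(\DRep(\hG))\otimes_{\Vect}\Ind\,\cL\\
&\to\Ind\,\cD_{\cO}\otimes_{\Vect}\Ind\,\cL\to\Ind\,\cD_{\bE}.
\end{align*}
The composite sends the compact generator $A\otimes(V\boxtimes L)$ to $\cS V\otimes L$.
More precisely, it is $\cL$-linear and extends $\cS$, so it extends $\cS_{\bE}$.

Mapping complexes between the generators of a tensor product over $\Vect$ are tensor products of mapping complexes.
So the composite is fully faithful by Proposition \ref{prop:formal} and Lemma \ref{lemm:basechange}.
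It is essentially surjective by Lemma \ref{lemm:generate}.
Now pass to compact objects.
They are the perfect modules on the left by Lemma \ref{lemm:compact}, and they form $\cD_{\bE}$ on the right by Lemma \ref{lemm:generate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Gamma$-invariants in Theorem \ref{thm:breve}.
On the geometric side we obtain $\cD^{\ULA}(\Hck_{G,\Div^1},\Lambda)$ by definition.
The formation of module categories commutes with limits, and perfectness is a condition on the underlying dg module.
So on the other side we obtain $A\lmod^{\perf}(\DRep(\hG\rtimes W_F))$.
By (S2), the last assertion of Theorem \ref{thm:breve} becomes the compatibility with the equivalence of Fargues--Scholze.
\end{proof}

\end{document}
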